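# Adaptive Estimation in High-Dimensional Additive and Interaction Models without a Compatibility Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

In sparse additive models, convex procedures are known to be rate minimax under compatibility or restricted eigenvalue conditions. The theory in fixed dimension needs only a design density bounded above and below. We prove that a coordinatewise form of this density condition suffices in high dimension. It allows designs on which the compatibility coefficient tends to zero and the multi-resolution group Lasso misses the minimax rate by a power of the sparsity. Under the density condition, a polynomial-time estimator attains the minimax rate in additive models and in interaction models of any fixed order. Given only an upper bound on the sparsity, it adapts to the actual sparsity and to a separate smoothness for each component. It also estimates individual components at their oracle rates. These results follow from an oracle inequality whose design factor can be computed from the data. For $\alpha$-smooth additive models in polynomial dimension, they cover up to order $n^{\alpha/(2\alpha+1)}/\log n$ active components. A low-degree lower bound indicates that this is the computational limit for component estimation, and it matches our error bound beyond that limit up to logarithmic factors.

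## 1 Introduction

The additive model (AM) and its extension by interactions are standard ways to avoid the curse of dimensionality. Both have the form

$$
y_i=f(x_i)+\varepsilon_i,\qquad f(x)=\sum_{A\subseteq\{1,\ldots,p\},\ |A|\le q}f_A(x_A),\qquad i=1,\ldots,n, \tag{1}
$$

where $x_i\in[0,1]^p$ and each $f_A$ integrates to zero in each of its arguments. The AM is the case $q=1$. We take the $\varepsilon_i$ to be iid $N(0,1)$ and independent of the design. For fixed $p$, Stone (1985, 1994) obtained the squared error rate $n^{-2\alpha/(2\alpha+q)}$ for $\alpha$-smooth components. His assumption on the design is that its density is bounded above and away from zero.

For large $p$, one assumes that only $s$ nonconstant components are active, that is, nonzero. Following Meier et al. (2009), convex procedures attaining the rate

$$
s\{n^{-2\alpha/(2\alpha+1)}+(\log p)/n\} \tag{2}
$$

in the AM were given by Koltchinskii and Yuan (2010), Raskutti et al. (2012) and Tan and Zhang (2019). Their tuning depends on $\alpha$. Yao and Zhang (2020) removed this dependence with the multi-resolution group Lasso (MR-GL). Apart from approximation error, its risk is of order at most

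$$
\kappa^{-2}\sum_B\lambda_B\min(\lambda_B,\|f_B\|), \tag{3}
$$

where $B$ runs over resolution blocks of the components, $\lambda_B$ is the noise level of a block, and $\kappa$ is a compatibility coefficient.

All these results require independent covariates or a lower bound on a quantity like $\kappa$. Such bounds are NP-hard to check (Dobriban and Fan, 2016), and they cannot simply be dropped for efficient estimators with sparse output (Zhang et al., 2014). Their population versions have been verified for special families, including Gaussian copulas (Guo and Zhang, 2022) and Gaussian factor models (Scheidegger et al., 2023). Sparse interaction models have been studied under conditions of the same kind (Bhattacharya et al., 2024). Ferrere et al. (2026) instead bound the joint density uniformly in $p$. They name the relaxation of that assumption, and the treatment of sparsity and interactions, as open directions.

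In this paper we return to Stone's assumption, imposed on one coordinate at a time. Let the $x_i$ be iid with law $P$ and density $g$. We require, for a constant $b$, that

$$
g(x_j\mid x_{-j})\ge 1/b\quad\text{for all }j,\qquad g(x_A)\le b\quad\text{for all }|A|\le q, \tag{4}
$$

where $g(x_A)$ is a marginal density. Condition (4) holds whenever changing one coordinate changes $\log g$ by a bounded amount. It therefore covers Markov random fields with bounded local interaction at any temperature. It also covers arbitrary mixtures of product densities whose factors are uniformly bounded above and below. It gives no dimension-free bound on either extreme eigenvalue of the design.

We prove three things.

1. Under (4), $\kappa^2$ can be of order $1/s$, and the MR-GL can lose a power of $s$ (Proposition 1).
2. Under (4), a different convex method satisfies (3) with a constant in place of $\kappa^{-2}$, for every fixed $q$, subject to a sample size condition. It also estimates components separately at their oracle rates (Theorems 1–3).
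3. For the AM, it estimates components at the squared error rate $n^{-2\alpha/(2\alpha+1)}+(s^2/n)^{2\alpha}$, up to logarithms. A low-degree lower bound matches the second term (Corollary 2 and Theorem 4).

The method builds on the contrast matrices of Juditsky and Nemirovski (2011) and Juditsky et al. (2012). These are closely related to the debiasing weights of Zhang and Zhang (2014) and Javanmard and Montanari (2014). Gregory et al. (2021) used debiasing to estimate one additive component under compatibility conditions. Bounds on conditional probabilities play a related role in learning graphical models (Klivans and Meka, 2017). Our lower bound is a nonparametric relative of the negative-spike constructions of Buhai et al. (2024) and Kelner et al. (2024).

**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|v\|_n=\|v\|/\sqrt n$ for $v\in\mathbb R^n$. For functions, $\|\cdot\|_P$ and $\|\cdot\|_2$ are the $L_2$ norms under $P$ and Lebesgue measure, and $\|\cdot\|_n$ is the empirical norm. The vector of sample values of $f$ is $\mathbf f$. Positive constants $C,c$ do not depend on $n,p,s$ and may change from line to line.

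## 2 Multi-resolution contrast selector

We first describe the dictionary and then the estimator.

### 2.1 Multi-resolution structure

Fix a uniformly bounded orthonormal basis of $L_2[0,1]$ that contains the constant, such as the trigonometric or Walsh system. Divide its other elements into levels $k=0,1,\ldots$, and collect the $2^k$ functions of level $k$ in a vector $u_k(t)$.

A *block* $B$ on a set $A$, $|A|\le q$, assigns a level $k_j$ to each $j\in A$. Put

$$
u_B(x)=\bigotimes_{j\in A}u_{k_j}(x_j)\in\mathbb R^{d_B},\qquad d_B=2^{\sum_{j\in A}k_j},\qquad u_\emptyset=1 .
$$

Then $f=\sum_Bu_B^\top\theta_B$, and $f_A$ is the sum over the blocks on $A$. Define

$$
L=(q+1)\log(np),\qquad \lambda_B=\sqrt{2d_B/n}+\sqrt{2L/n},\qquad \mathcal K=\{B:d_B\le n/L\}. \tag{5}
$$

We assume $n\ge4$ and $L\le n$, so that $|\mathcal K|\le(np)^q$. Let $U_B$ have rows $u_B(x_i)^\top$, and let $U=(U_B)_{B\in\mathcal K}$.

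We need a centering adapted to interactions. Write $B'\preceq B$ if $B'$ is obtained from $B$ by deleting coordinates, possibly none. Let $B\setminus B'$ be the block formed by the deleted coordinates. With $\bar u_B=n^{-1}\sum_iu_B(x_i)$, define the block matrix $T$ by

$$
T_{B'B}=I_{d_{B'}}\otimes\bar u_{B\setminus B'}^\top\quad\text{if }B'\preceq B,\qquad T_{B'B}=0\quad\text{otherwise}, \tag{6}
$$

with tensor factors in their natural order. Since $(T-I)^{q+1}=0$, the matrix $T$ is invertible. We work with

$$
W=(W_B)_{B\in\mathcal K}=UT^{-1},\qquad \beta=T\theta .
$$

For $q=1$, this is ordinary column centering. In general, $\beta$ consists of coefficients of the empirical partial dependence functions of Friedman (2001).

### 2.2 Estimation through contrasts

Let $V\ge1$ be the smallest number for which there are matrices $M_B\in\mathbb R^{n\times d_B}$ satisfying

$$
\max(\|M_B\|,\|W_B\|)\le V\sqrt n,\qquad
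\big\|M_B^\top W_{B'}/n-\delta_{BB'}I\big\|\le V\sqrt L\,(\lambda_B+\lambda_{B'}) \tag{7}
$$

for all $B,B'\in\mathcal K$. The number $V$ is always finite. Both $V$ and the *contrasts* $M_B$ are computed from the design alone, by semidefinite programming. Let $Q_B$ be the orthogonal projection onto the joint column space of $M_B$ and $W_B$.

For $v=(\beta,e)$ with $e\in\mathbb R^n$, and for $\rho>0$, put

$$
\|v\|_\rho=\sum_{B\in\mathcal K}(\lambda_B+\rho)\|\beta_B\|+\|e\|_n/\sqrt L .
$$

The vector $e$ absorbs the signal outside the dictionary. In the manner of the Dantzig selector (Candès and Tao, 2007), define

$$
\hat v(\rho)\in\arg\min\big\{\|v\|_\rho:\ \|Q_B(y-W\beta-e)\|_n\le\lambda_B\ \text{ for all }B\in\mathcal K\big\}. \tag{8}
$$

We choose $\rho$ by the method of Lepski (1990). Given an integer $\bar m\ge1$, take the grid that starts at $\bar\rho=1/(64V^2\sqrt L\,\bar m)$ and is halved until it is at most $1/n$. Let $\hat\rho$ be the smallest grid point such that

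$$
\|\hat v(\hat\rho)-\hat v(\rho)\|_\rho\le\frac{2\rho}{V\sqrt L}\qquad\text{for all grid points }\rho\ge\hat\rho . \tag{9}
$$

Write $(\hat\beta,\hat e)=\hat v(\hat\rho)$. The *multi-resolution contrast selector* (MR-CS) estimates the regression function and its components by

$$
\hat f=\sum_{B\in\mathcal K}u_B^\top(T^{-1}\hat\beta)_B,\qquad
\hat f_A=\sum_{B\in\mathcal K\text{ on }A}u_B^\top\hat\beta_B\,1\{\|\hat\beta_B\|>10V\lambda_B\}. \tag{10}
$$

For fixed $q$, all these computations take time polynomial in $n$ and $p$.

## 3 Theoretical Results for Fixed Designs

In this section the design is deterministic and $y=\mathbf f+\varepsilon$, where $\mathbf f\in\mathbb R^n$ is arbitrary.

### 3.1 General error bounds

For $\bar v=(\bar\beta,\bar e)$, define

$$
\mathcal R(\bar v)=\frac1n+\sum_{B\in\mathcal K}\lambda_B\min(\lambda_B,\|\bar\beta_B\|)+\frac{\|\bar e\|_n}{\sqrt L}.
$$

**Theorem 1.** *With probability at least $1-1/n$, the following hold for all $\bar v$ satisfying $\mathbf f=W\bar\beta+\bar e$.*

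*(i) Suppose $\rho>0$ and $S\subseteq\mathcal K$ satisfy $4V\sqrt L\sum_{B\in S}(\lambda_B+\rho)^2\le\rho$. Put*

$$
\Delta=\sum_{B\in S}(\lambda_B+\rho)^2+\sum_{B\in\mathcal K\setminus S}(\lambda_B+\rho)\|\bar\beta_B\|+\|\bar e\|_n/\sqrt L .
$$

*Then $\|\hat v(\rho)-\bar v\|_\rho\le8V\Delta$, and for all $B\in\mathcal K$,*

$$
\|\hat\beta_B(\rho)-\bar\beta_B\|\le2V\lambda_B+8V^2\sqrt L\,(1+\lambda_B/\rho)\Delta . \tag{11}
$$

*(ii) Suppose $\bar\beta$ has at most $\bar m$ nonzero blocks and $2^{12}V^4L\bar m\,\mathcal R(\bar v)\le1$. Then, with a numerical constant $C$,*

$$
\|W\hat\beta-\mathbf f\|_n^2\le CV^2\mathcal R(\bar v),\qquad
\|\hat\beta_B-\bar\beta_B\|\le5V\lambda_B+CV^2\sqrt L\,\mathcal R(\bar v)\quad\text{for all }B\in\mathcal K. \tag{12}
$$

The first bound in (12) has the form (3), with the computable factor $V^2$ in place of $\kappa^{-2}$. The input $\bar m$ affects the range of validity but does not appear in the error bounds.

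### 3.2 Connection to the theory of verifiable conditions

For blocks of equal size, (7) is a verifiable condition of the type studied by Juditsky et al. (2012), and part (i) parallels their coefficient bounds. Nonparametric estimation requires three additions.

First, the tolerance in (7) grows with the resolution of both blocks. Both a weighted and an unweighted group norm of the error must therefore be controlled, and $\|\cdot\|_\rho$ combines them.

Second, coefficient bounds alone lose a factor of $s$ in prediction when the largest eigenvalue is unbounded. Including $W_B$ in the range of $Q_B$ avoids this loss.

Third, under dependence a main effect is confounded with the many interactions containing it. The transformation $T$ passes to coefficients for which bounded contrasts exist.

## 4 Random Designs

Constants in this section may depend on $q$, $b$, the bound on the basis, and the smoothness parameters.

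### 4.1 The density condition and compatibility

**Theorem 2.** *Under (4), $V\le C$ with probability at least $1-1/n$.*

The proof uses the inverse conditional density weights of marginal integration (Kim et al., 1999). The estimator does not need to know or estimate these weights.

The next example shows that (4) does not imply compatibility. Take $q=1$ and the Walsh system in Paley order. Divide $[0,1]$ into $K=2^k$ equal cells. For signs $\xi_{jl}$, let $z_j$ equal $\xi_{jl}$ on the left half of cell $l$ and $-\xi_{jl}$ on its right half. Then $z_j$ lies in level $k$ and $\|z_j\|_2=1$. For a set $J$ of $s$ coordinates and parameters $a>0$, $\tau\ge1$, put

$$
Z(x)=\sum_{j\in J}z_j(x_j),\qquad g(x)\propto e^{-|Z(x)|/\tau},\qquad f=aZ. \tag{13}
$$

The one-dimensional marginals are uniform, and (4) holds with $b=e^2$. For $\tau=1$ we have $\|Z\|_P\asymp1$, although $Z$ has $s$ components of unit norm. Thus the squared population compatibility coefficient is $O(1/s)$.

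In our notation, the MR-GL minimizes

$$
\tfrac12\Big\|y-\sum_B\mathbf f_B\Big\|_n^2+A_0\sum_B\lambda_B\|\mathbf f_B\|_n
$$

over $\mathbf f_B$ in the column space of $U_B$, where $A_0>1$ is fixed.

**Proposition 1.** *Let $\alpha>1/2$, $s=\lfloor n^\eta\rfloor$ with $0<\eta<1/2$, and $s\le p\le n^{O(1)}$. In (13), take $\tau=1$, $K\asymp(n/s^2)^{1/(2\alpha+1)}$ and $a=c_0K^{-\alpha}$, where $c_0>0$ is sufficiently small in terms of $A_0$. With probability tending to one, the MR-GL fit is zero and its squared error is of order*

$$
(s^2/n)^{2\alpha/(2\alpha+1)} .
$$

This exceeds (2) by the factor $s^{(2\alpha-1)/(2\alpha+1)}$.

### 4.2 Out-of-sample error bounds

Let $\bar s\ge\max(s,1)$, and run the MR-CS with $\bar m=\lceil\bar s(3+\log_2n)^q\rceil$. Define

$$
R(f)=\frac1n+\sum_B\lambda_B\min(\lambda_B,\|\theta_B\|),
$$

where the sum includes the blocks outside $\mathcal K$.

**Theorem 3.** *Suppose (1) and (4) hold and, for a sufficiently small constant $c$,*

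$$
L(\log n)^q\,\bar s\,R(f)\le c. \tag{14}
$$

*Then, with probability at least $1-3/n$,*

$$
\|\hat f-f\|_P^2+\|\hat f-f\|_n^2\le CR(f). \tag{15}
$$

*On the same event, for every nonempty $A$ with $|A|\le q$ that is not a proper subset of an active set,*

$$
\|\hat f_A-f_A\|_2^2\le C\sum_{B\text{ on }A}\min(\lambda_B^2,\|\theta_B\|^2)+CL(\log n)^qR(f)^2. \tag{16}
$$

In the AM, (16) applies to every component. The theorem assumes neither an eigenvalue bound nor a bound on $\|f\|_\infty$.

Call $f_A$ *$\alpha_A$-smooth* if $\|\theta_B\|\le2^{-\alpha_A\max_jk_j}$ for all blocks on $A$. For the trigonometric basis, this holds up to a constant on periodic Sobolev and Hölder balls.

**Corollary 1.** *Suppose (4) holds, $s\ge1$, and each active $f_A$ is $\alpha_A$-smooth, with $\alpha_A-|A|/2$ bounded below by a positive constant. Put*

$$
r_A=n^{-2\alpha_A/(2\alpha_A+|A|)}+L(\log L)^{|A|}/n,\qquad r=\sum_{A\text{ active}}r_A .
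$$

*If $L(\log n)^q\bar s\,r\le c$, then with probability at least $1-3/n$, the left side of (15) is at most $Cr$. Moreover, for every maximal active set $A$,*

$$
\|\hat f_A-f_A\|_2^2\le C\{r_A+L(\log n)^qr^2\}.
$$

For example, let $p\le n^{O(1)}$ and $\bar s\asymp s$, and suppose all active sets have size $q$ and smoothness $\alpha$. If

$$
s\le c\,n^{\alpha/(2\alpha+q)}(\log n)^{-(q+1)/2}, \tag{17}
$$

the MR-CS estimates $f$ at the rate $s\,n^{-2\alpha/(2\alpha+q)}$ and every active component at the rate $n^{-2\alpha/(2\alpha+q)}$. The first rate is minimax even for independent uniform covariates (Raskutti et al., 2012; Yang and Tokdar, 2015). The second is minimax even when all other components are known.

The full range (17) requires a reasonably accurate $\bar s$. The default $\bar s=\lceil\sqrt n\rceil$ requires no prior information and applies when $s\le\sqrt n$ and $r\le c\,n^{-1/2}/\{L(\log n)^q\}$.

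Beyond (17), part (i) of Theorem 1 gives the following bound.

**Corollary 2.** *Consider the AM under (4), with $p\le n^{O(1)}$ and at most $s\le\sqrt n$ active components, all $\alpha$-smooth with $\alpha>1/2$. There is a polynomial-time estimator, tuned using $s$ and $\alpha$, such that with probability at least $1-3/n$,*

$$
\max_j\|\tilde f_j-f_j\|_2^2\le C(\log n)^C\big\{n^{-2\alpha/(2\alpha+1)}+(s^2/n)^{2\alpha}\big\}. \tag{18}
$$

### 4.3 The computational limit

The two terms in (18) balance at $s=n^{\alpha/(2\alpha+1)}$. We now give evidence that the second cannot be improved in polynomial time.

Fix $\alpha>1/2$ and $\omega>1$. Let

$$
n^{\alpha/(2\alpha+1)}\le s\le\sqrt n,\qquad n^3\le p\le n^{O(1)},\qquad D=\lceil(\log n)^\omega\rceil .
$$

In (13), choose the power of two $K$ and the parameters $a,\tau$ by

$$
nD^6\le s^2K<2nD^6,\qquad a=K^{-\alpha},\qquad \tau^2=K^{\alpha-1/4}. \tag{19}
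$$

Every component is then $\alpha$-smooth. Let $\mathbb P$ be the law of $2n$ observations from this model, with $(J,\xi)$ drawn uniformly. Under $\mathbb Q$, the covariates are uniform and the responses are independent of them. The responses are iid with the same one-observation marginal as under $\mathbb P$.

**Theorem 4.** *(i) Uniformly over $F\in L_2(\mathbb Q)$ that are sums of functions of at most $D$ observations each,*

$$
|\mathbb E_{\mathbb P}F-\mathbb E_{\mathbb Q}F|\le o(1)\,\{\operatorname{Var}_{\mathbb Q}F\}^{1/2}.
$$

*(ii) Suppose a polynomial-time estimator based on $n$ observations satisfies one of the bounds*

$$
\max_j\|\tilde f_j-f_j\|_2^2<K^{-2\alpha}/4,\qquad \|\tilde f-f\|_P^2\le cK^{-\alpha-1/4}, \tag{20}
$$

*with probability at least $0.9$ for every $(J,\xi)$, where $c$ is sufficiently small. Then there is a polynomial-time test of $\mathbb Q$ against $\mathbb P$ with level $o(1)$ and power at least $0.8-o(1)$.*

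Part (i) covers all polynomials of degree at most $D$ in any features of the individual observations. Such a bound is the usual evidence that no efficient test exists (Hopkins, 2018; Kunisky et al., 2019; Brennan et al., 2021). If that prediction holds here, then (18) is the optimal polynomial-time rate up to logarithms, and the exponent in (17) is sharp for component estimation when $q=1$.

This conclusion has three limits. The passage from (i) to all efficient algorithms is conjectural. The construction uses the Walsh system, and we have not proved its trigonometric analogue. Finally, for prediction, (20) excludes the minimax rate only above a slightly larger power of $n$. For $\alpha=2$, we attain that rate up to $s=n^{2/5}$ and have evidence against it beyond $s=n^{29/70}$, ignoring logarithms. The interval between these powers remains open.

## 5 Appendix

**Proof of Theorem 1.** The rank of $Q_B$ is at most $2d_B$. By Gaussian concentration, $\|Q_B\varepsilon\|_n\le\lambda_B$ for all $B\in\mathcal K$ with probability at least $1-|\mathcal K|e^{-L}\ge1-1/n$. On this event, $\bar v$ is feasible in (8).

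Let $v$ be any feasible point. Write $(h,e')=v-\bar v$, $N=\|v-\bar v\|_\rho$ and $w_B=\lambda_B+\rho$. Since $\|Q_B(Wh+e')\|_n\le2\lambda_B$, (7) gives

$$
\|M_B^\top(Wh+e')/n\|\le2V\lambda_B,\qquad \|W_B^\top(Wh+e')/n\|\le2V\lambda_B .
$$

The first inequality and (7) imply

$$
\|h_B\|\le2V\lambda_B+V\|e'\|_n+V\sqrt L\sum_{B'}(\lambda_B+\lambda_{B'})\|h_{B'}\|.
$$

The second implies $\|Wh\|_n^2\le2VN+\|Wh\|_n\|e'\|_n$. Using $\lambda_B+\lambda_{B'}\le w_Bw_{B'}/\rho$ and $\|e'\|_n\le\sqrt L\,N$, we obtain

$$
\|h_B\|\le2V\lambda_B+V\sqrt L\,(w_B/\rho)N,\qquad \|Wh\|_n^2\le4VN+LN^2. \tag{21}
$$

(i) Take $v=\hat v(\rho)$ and put $t=\sum_{B\notin S}w_B\|\bar\beta_B\|+\|\bar e\|_n/\sqrt L$. Since $\|v\|_\rho\le\|\bar v\|_\rho$, the triangle inequality and (21) give

$$
N\le2\sum_{B\in S}w_B\|h_B\|+2t\le4V\sum_{B\in S}w_B^2+\frac N2+2t .
$$

Hence $N\le8V\Delta$, and (11) follows from (21).

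(ii) Write $\mathcal R=\mathcal R(\bar v)$. By assumption, $64V^2\sqrt L\,\mathcal R\le\bar\rho$. Let $\rho_*$ be the smallest grid point that is at least $64V^2\sqrt L\,\mathcal R$. Since $\mathcal R\ge1/n$, we have $\rho_*\le128V^2\sqrt L\,\mathcal R$.

For a grid point $\rho\ge\rho_*$, choose $S=\{B:\|\bar\beta_B\|\ge w_B\}$. Separating the cases $\lambda_B\ge\rho$ and $\lambda_B<\rho$ gives

$$
\Delta=\sum_Bw_B\min(w_B,\|\bar\beta_B\|)+\frac{\|\bar e\|_n}{\sqrt L}
\le4\mathcal R+4\bar m\rho^2\le\frac{\rho}{8V^2\sqrt L}.
$$

Thus (i) applies, and $\|\hat v(\rho)-\bar v\|_\rho\le\rho/(V\sqrt L)$.

Because $\|\cdot\|_\rho\le(\rho/\rho_*)\|\cdot\|_{\rho_*}$, the point $\rho_*$ satisfies (9). Therefore $\hat\rho\le\rho_*$, and

$$
\|\hat v(\hat\rho)-\bar v\|_{\rho_*}\le\frac{3\rho_*}{V\sqrt L}. \tag{22}
$$

Apply (21) at $\rho_*$ to the feasible point $\hat v(\hat\rho)$. Since $\rho_*\le1/\sqrt L$, this gives

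$$
\|h_B\|\le5V\lambda_B+3\rho_*,\qquad \|Wh\|_n^2\le21\rho_*/\sqrt L .
$$

Finally, $\|\bar e\|_n^2\le L\mathcal R^2\le\mathcal R$. This proves (12). $\square$

**Proof of Theorem 2.** A conditional density given a subset of the other coordinates is an average of the full conditional densities. The chain rule and (4) therefore give $g(x_A\mid x_{-A})\ge b^{-|A|}$. For a block $B$ on $A$, define

$$
\phi_B(x)=u_B(x)/g(x_A\mid x_{-A}),\qquad \phi_\emptyset=1 .
$$

For every bounded $h$,

$$
\mathbb E\,\phi_Bh=\mathbb E\int u_B(t)\,h(t,x_{-A})\,dt .
$$

By orthonormality,

$$
\mathbb E\,\phi_Bu_{B'}^\top=
\begin{cases}
I\otimes(\mathbb Eu_{B'\setminus B})^\top,&B\preceq B',\\
0,&\text{otherwise}.
\end{cases} \tag{23}
$$

For either choice $\psi_B\in\{u_B,\phi_B\}$, we have $\|\psi_B(x)\|^2\le Cd_B$ and $\|\mathbb E\psi_B\psi_B^\top\|\le C$.

We use the matrix Bernstein inequality (Tropp, 2012). Let $Y_i$ be iid $d_1\times d_2$ matrices with $\|Y_i\|\le H$ and $\max(\|\mathbb EYY^\top\|,\|\mathbb EY^\top Y\|)\le\sigma^2$. Then, with probability at least $1-(d_1+d_2)e^{-t}$,

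$$
\Big\|n^{-1}\sum_iY_i-\mathbb EY\Big\|\le C\big(\sigma\sqrt{t/n}+Ht/n\big).
$$

For $Y=\psi_B\psi_{B'}^\top$, with either choice in each factor, we may take $H=C\sqrt{d_Bd_{B'}}$ and $\sigma^2=C\max(d_B,d_{B'})$. Set $t=3L$ and use $d_B,d_{B'}\le n/L$. With probability at least $1-1/n$, simultaneously for all choices,

$$
\Big\|n^{-1}\sum_i\psi_B(x_i)\psi_{B'}(x_i)^\top-\mathbb E\psi_B\psi_{B'}^\top\Big\|
\le C\sqrt{\max(d_B,d_{B'})L/n}. \tag{24}
$$

The right side is at most both $C$ and $C\sqrt L(\lambda_B+\lambda_{B'})$.

Taking $B'=\emptyset$ bounds $\bar u_B-\mathbb Eu_B$. Also, $\|\mathbb Eu_B\|\le\sqrt b$. Since $T^{-1}=\sum_{l=0}^q(I-T)^l$, it follows that

$$
\|(T^{\pm1})_{B'B}\|\le C\,1\{B'\preceq B\}. \tag{25}
$$

Each $B$ has at most $2^q$ restrictions $B'$, and each has $\lambda_{B'}\le\lambda_B$.

Let $M_B^0$ have rows $\phi_B(x_i)^\top$. Equations (6), (23) and (24) give

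$$
\|(M_B^0)^\top U_{B'}/n-T_{BB'}\|\le C\sqrt L(\lambda_B+\lambda_{B'}).
$$

Multiplying on the right by $T^{-1}$ and using (25) gives the second condition in (7), with a constant in place of $V$. The first follows from (24) and (25). $\square$

**Proof of Theorem 3.** Work on the events of the preceding proofs. Take $\bar\beta=T(\theta_B)_{B\in\mathcal K}$, and let $\bar e$ contain the sample values of

$$
f^{\rm tail}=\sum_{B\notin\mathcal K}u_B^\top\theta_B .
$$

The nonzero blocks of $\bar\beta$ are the constant block and restrictions of active blocks, so there are at most $\bar m$ of them. By (25) and the subadditivity of $t\mapsto\min(\lambda,t)$,

$$
\sum_{B\in\mathcal K}\lambda_B\min(\lambda_B,\|\bar\beta_B\|)\le CR(f).
$$

Put $E=\sum_{B\notin\mathcal K}\lambda_B\|\theta_B\|$. Outside $\mathcal K$ we have $\lambda_B\ge1/\sqrt L$. Thus

$$
\|f^{\rm tail}\|_P\le C\sqrt L\,E,\qquad \|f^{\rm tail}\|_\infty\le C\sqrt n\,E .
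$$

Bernstein's inequality yields, with probability at least $1-1/n$,

$$
\|\bar e\|_n^2\le2\|f^{\rm tail}\|_P^2+C\|f^{\rm tail}\|_\infty^2(\log n)/n\le CLE^2. \tag{26}
$$

By (14), $R(f)<1/L$. Hence $\|\theta_B\|<\lambda_B$ outside $\mathcal K$, and $E\le R(f)$. It follows that $\mathcal R(\bar v)\le CR(f)$. Theorem 1(ii) now applies and proves the in-sample bound.

For the population bound, put $h=\hat\beta-\bar\beta$ and $\zeta=T^{-1}h$. By (22) and (25),

$$
\sum_B(\lambda_B+\rho_*)\|\zeta_B\|\le C\rho_*/\sqrt L .
$$

Therefore (24) gives

$$
\Big\|\sum_Bu_B^\top\zeta_B\Big\|_P^2
\le\|Wh\|_n^2+C\sqrt L\sum_{B,B'}(\lambda_B+\lambda_{B'})\|\zeta_B\|\|\zeta_{B'}\|
\le\frac{C\rho_*}{\sqrt L}\le CR(f).
$$

Together with $\|f^{\rm tail}\|_P^2\le CLR(f)^2\le CR(f)$, this proves (15).

For a set $A$ as in (16), we have $\bar\beta_B=\theta_B$ on all its blocks in $\mathcal K$. Write the second bound in (12) as $\|h_B\|\le5V\lambda_B+\delta$, where $\delta\le C\sqrt L\,R(f)$.

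If $\delta\le V\lambda_B$, a retained block has $\|\theta_B\|>4V\lambda_B$ and error at most $6V\lambda_B$. A discarded block has $\|\theta_B\|\le16V\lambda_B$. In either case the squared error is at most $C\min(\lambda_B^2,\|\theta_B\|^2)$. If $\delta>V\lambda_B$, the error is at most $16\delta$.

There are $O((\log n)^q)$ blocks on $A$ in $\mathcal K$. Each block outside $\mathcal K$ contributes $\|\theta_B\|^2=\min(\lambda_B^2,\|\theta_B\|^2)$. Summing proves (16). $\square$

**Proof of Corollary 1.** Let $l=|A|$. The blocks on $A$ with $d_B\le L$ contribute at most $CL(\log L)^l/n$ to $R(f)$. For the others, $\lambda_B\le C\sqrt{d_B/n}$. Grouping them by their largest level $k$ bounds their contribution by

$$
C\sum_{k\ge0}\min\Big(\frac{2^{lk}}n,\ \frac{2^{(l/2-\alpha_A)k}}{\sqrt n}\Big)\le Cn^{-2\alpha_A/(2\alpha_A+l)}.
$$

Thus $R(f)\le Cr$. The same calculation bounds the sum in (16) by $Cr_A$. $\square$

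**Proof of Corollary 2.** Put $\ell=1+\log_2n$ and

$$
K=\min\Big\{n^{1/(2\alpha+1)},\ \frac{cn}{s^2L^2\ell^2}\Big\},\qquad \rho=\sqrt{KL/n}.
$$

If $K<1$, the zero estimator satisfies (18). Otherwise, let $\tilde f_j$ be the sum of $u_B^\top\hat\beta_B(\rho)$ over the blocks on $\{j\}$ with $d_B\le K$.

Take $\bar v$ as in the proof of Theorem 3. Let $S$ consist of the constant block and the blocks of active variables with $d_B\le K$. Then $|S|\le2s\ell$, and $\lambda_B\le3\rho$ whenever $d_B\le K$. Since $\sqrt L\,s\ell\rho\le\sqrt c$, Theorem 1(i) applies for small $c$.

For $d_B>K$, we have $\lambda_B+\rho\le4\rho\sqrt{d_B/K}$. Smoothness and (26) therefore give

$$
\Delta\le Cs\rho(\ell\rho+K^{-\alpha}).
$$

By (11), each retained block has error at most $C(\rho+K^{-\alpha})$. Adding the truncation error gives

$$
\max_j\|\tilde f_j-f_j\|_2^2\le C\ell(\rho^2+K^{-2\alpha}),
$$

which proves (18). $\square$

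**Proof of Proposition 1.** We first record estimates for (13), valid for large $s$ and $1\le\tau\le\sqrt s$. Under the uniform design, $Z$ is a sum of $s$ independent signs. Its point probabilities are at most $C/\sqrt s$, and they are at least $c/\sqrt s$ at attainable values in $[-3\sqrt s,3\sqrt s]$. The normalizing constant in (13) is consequently of order $\tau/\sqrt s$. Hence, for every fixed $l\ge1$,

$$
g\le C\sqrt s\,e^{-|Z|/\tau},\qquad
P(Z=t)\le C\tau^{-1}e^{-|t|/\tau},\qquad
\mathbb E|Z|^l\asymp\tau^l. \tag{27}
$$

Now take $\tau=1$. By symmetry, $\mathbb E(Z\mid x_j)=z_j(x_j)\mathbb EZ^2/s$ for $j\in J$. Thus $\mathbb Eu_Bf$ vanishes except on the $s$ active blocks. On those blocks its norm is at most $Ca/s\le Cc_0\lambda_B$.

By (27) and the scalar Bernstein inequality, with probability tending to one,

$$
\|U_B^\top\mathbf f/n-\mathbb Eu_Bf\|\le Ca\sqrt{d_BL/n}=o(\lambda_B)
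$$

uniformly in $B$. Also, $\|\mathbf f\|_n\asymp a$ with probability tending to one.

Let $\Pi_B$ project onto the columns of $U_B$. If $d_B\le cn/L$, then (24) gives $U_B^\top U_B/n\succeq I/2$, so $\|\Pi_B\mathbf f\|_n\le(Cc_0+o(1))\lambda_B$. For larger blocks, $\|\Pi_B\mathbf f\|_n\le Ca=o(\lambda_B)$.

Moreover, $\|\Pi_B\varepsilon\|_n\le\lambda_B$ for all $B$ with probability at least $1-1/n$. For small $c_0$, we therefore have $\|\Pi_By\|_n<A_0\lambda_B$ for all $B$. The optimality conditions force every fitted block to vanish. The squared error is of order $a^2\asymp(s^2/n)^{2\alpha/(2\alpha+1)}$. $\square$

**Proof of Theorem 4.** By (19),

$$
1\le\tau^2=o(s),\qquad a\tau\le1,\qquad a^2\tau^4=K^{-1/2},\qquad na^2\tau^2\to\infty .
$$

In particular, (27) applies.

(i) Let $\varphi$ be the standard normal density and $\pi$ the marginal density of one response. For fixed $(J,\xi)$, the likelihood ratio of one observation is

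$$
\Lambda(x,y)=g(x)\varphi(y-aZ)/\pi(y).
$$

Since $\pi(y)=\int g(x)\varphi(y-aZ)\,dx$, (27) gives

$$
\mathbb E_{\mathbb Q}\Lambda^2
\le\int\sup_x\{g(x)\varphi(y-aZ)\}\,dy
\le C\sqrt s\int\sup_t e^{-|t|/\tau}\varphi(y-at)\,dy
\le C\sqrt s .
$$

The last step uses $|y|\le|y-at|+|t|/\tau$, which bounds the supremum by $Ce^{-|y|}$.

The ratio $\Lambda$ is symmetric in the signs $z_j$, $j\in J$. It therefore has the expansion

$$
\Lambda=\sum_{A\subseteq J}c_{|A|}(y)\prod_{j\in A}z_j,\qquad
c_{|A|}(y)=\mathbb E_{J,\xi}\Big(\prod_{j\in A}z_j\,\Big|\,y\Big).
$$

Put $\mu_l=\mathbb Ec_l(y)^2$. Parseval's identity gives $\mu_l\le C\sqrt s/\binom sl$.

For $l=1,2$, we use the formulas

$$
c_1(y)=\frac{\mathbb E(Z\mid y)}s,\qquad c_2(y)=\frac{\mathbb E(Z^2-s\mid y)}{s(s-1)} .
$$

By symmetry, $\mathbb E(Z\mid|Z|,y)=|Z|\tanh(a|Z|y)$, whose absolute value is at most $aZ^2|y|$. Jensen's inequality and (27) now give

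$$
\mu_1\le\frac{Ca^2\tau^4}{s^2}=\frac C{s^2\sqrt K},\qquad \mu_2\le\frac C{s^2}. \tag{28}
$$

Let $\Lambda'$ correspond to an independent draw $(J',\xi')$, and put $t_j=K^{-1}\sum_l\xi_{jl}\xi'_{jl}$. Then

$$
\chi:=\mathbb E_{\mathbb Q}\Lambda\Lambda'-1
=\sum_{\emptyset\ne A\subseteq J\cap J'}\mu_{|A|}\prod_{j\in A}t_j .
$$

The $t_j$ are independent, and Khintchine's inequality gives $\|t_j\|_{L_D}\le\sqrt{D/K}$. Conditionally on $J,J'$ with $|J\cap J'|\le D$, we therefore have

$$
\|\chi\|_{L_D}\le\sum_{l=1}^D\binom Dl\mu_l(D/K)^{l/2}
\le\frac{CD^3}{s^2K}+C\sqrt s\sum_{l\ge3}\Big(\frac{D^{3/2}}{s\sqrt K}\Big)^l
\le\frac{CD^5}{s^2K}\le\frac C{nD}.
$$

The event $|J\cap J'|>D$ has probability at most $(s^2/p)^D$, and always $|\chi|\le C\sqrt s$. Its contribution to $\|\chi\|_{L_D}$ is at most $Cs^{5/2}/p=o(1/n)$. Thus $n\|\chi\|_{L_D}\to0$.

The projection of $d\mathbb P/d\mathbb Q$ onto the statistics in (i) is

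$$
\sum_{|I|\le D}\mathbb E_{J,\xi}\prod_{i\in I}\{\Lambda(x_i,y_i)-1\}.
$$

Its variance under $\mathbb Q$ equals

$$
\sum_{l=1}^D\binom{2n}l\mathbb E\chi^l\le\exp(2n\|\chi\|_{L_D})-1=o(1).
$$

The Cauchy–Schwarz inequality proves (i).

(ii) Suppose the first bound in (20) holds. On that event, the $s$ largest estimated component norms identify $J$. Apply the estimator to each half of the data, randomly permuting the columns of the second half and undoing the permutation afterward. Reject $\mathbb Q$ if the two selected sets agree. Under $\mathbb P$, they agree with probability at least $0.8$. Under $\mathbb Q$, they agree with probability $1/\binom ps$.

Suppose instead that the second bound holds. Compute $\tilde f$ from the first half and average $y_i\operatorname{sgn}\tilde f(x_i)$ over the second. Under $\mathbb Q$, its conditional mean is zero. Under $\mathbb P$, on the event in (20), its conditional mean is at least

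$$
\mathbb E|f|-2\|\tilde f-f\|_P\ge c'a\tau
$$

by (27), provided $c$ is small. Its conditional variance is $O(1/n)$ in both cases. Since $na^2\tau^2\to\infty$, thresholding at $c'a\tau/2$ gives the required test. $\square$
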